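\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title{The Sine--Gordon vacuum in de~Sitter spacetime for $\beta^2<8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the massless Sine--Gordon model on two-dimensional de~Sitter spacetime without cutoffs, for all $\beta^2<8\pi$ and every real coupling. We obtain a covariant Haag--Kastler net with a de~Sitter invariant vacuum. This vacuum is thermal for geodesic observers, is the only invariant normal state, and attracts every normal state at late times. We show that it is the adiabatic limit of the theory: it arises from the free vacuum when the interaction is switched on in the remote past of an observer. In the whole range we prove this for switching functions that are polynomials in $e^{2t}$. For $\beta^2<4\pi$ the switching function is arbitrary, and our net contains the one that Cadamuro, Fr\"ob and Moreira Ferrera obtained from the relative S matrices.
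\end{abstract}

\section{Introduction}

The massless Sine--Gordon model describes a scalar field in two dimensions with the action
\begin{equation}
S=\int\Big[-\tfrac12\nabla^\mu\phi\nabla_\mu\phi+2g\cos(\beta\phi)\Big]\,d\mathrm{vol}.
\end{equation}
For $\beta^2<4\pi$, normal ordering removes all ultraviolet divergences. For $4\pi\le\beta^2<8\pi$ the interaction is still relevant, but the vacuum energy diverges at more and more orders as $\beta^2$ grows. In Euclidean signature, the first regime goes back to Fr\"ohlich~\cite{F}. In the second, ultraviolet stability was shown in~\cite{NRS}. Finite-volume measures in flat space have recently been constructed for all $\beta^2<8\pi$ by Pelai\v{c}~\cite{P} and by Bonnefont, Rajam\"aki and Vargas~\cite{BRV}; see also~\cite{GM,M}.

In Lorentzian signature, the convergence of the S matrix and the local net were established for $\beta^2<4\pi$ on Minkowski spacetime in~\cite{BR,BFR}. Cadamuro, Fr\"ob and Moreira Ferrera~\cite{CFM} extended these results to de~Sitter spacetime. Their construction has three limitations. It is confined to $\beta^2<4\pi$. None of its states is de~Sitter invariant. Finally, the interaction cutoff is removed only on the level of algebras, and the limit $g\to\text{const}$ is posed there as an open problem.

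For massive fields more is known. The $P(\phi)_2$ model has an invariant vacuum and a Haag--Kastler net~\cite{FHN,BJM,JM}. In perturbation theory, the Euclidean vacuum agrees with the state prepared in the expanding patch and attracts other states~\cite{HMM,H}. Borchers and Buchholz~\cite{BB} derived the general properties of de~Sitter vacua from axioms. The constructions in~\cite{FHN,BJM,JM} use the interaction at sharp time as an operator, which for the cosine exists only if $\beta^2<2\pi$.

The goal of this work is to remove the three limitations. For all $\beta^2<8\pi$ and all real $g$ we construct the net together with an invariant vacuum, prove that the vacuum is unique, and show that it is the adiabatic limit in the static patch. The precise result is stated in Sec.~\ref{sec:result}.

We treat the field as periodic, which gives the free theory an invariant state (compare~\cite{KG,CS}), and approximate the interacting vacuum by path integrals over a hemisphere. To control them we expand the renormalization flow~\cite{BK} to finite order and change measure. This method is taken from~\cite{LRV,GM,M,BRV}, and the use of charge conjugation from~\cite{CHS,M,BRV}. We need a version for complex couplings, because they describe real-time switching. Our passage from the sphere to wedge algebras and the net follows the plan of~\cite{BJM,JM}. However, we do not assume that the interacting theory lives on Fock space, so finite speed of propagation and uniqueness of the vacuum need different proofs.

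The paper is organized as follows. Sec.~\ref{sec:free} describes the free field. In Sec.~\ref{sec:model} we state the result and remove the ultraviolet cutoff. The net is constructed in Sec.~\ref{sec:net}, where we also prove uniqueness, and Sec.~\ref{sec:adiabatic} treats the adiabatic limit. A probabilistic estimate is deferred to the appendix.

\section{Free massless scalar field on de~Sitter}
\label{sec:free}

\subsection{The de~Sitter spacetime}

We set the Hubble rate to $1$ and use the coordinates of~\cite{CFM},
\begin{equation}
ds^2=\frac{-d\tau^2+d\theta^2}{\sin^2\tau},\qquad \tau\in(0,\pi),\quad\theta\in\mathbb{R}/2\pi\mathbb{Z}.
\end{equation}
Let $\Sigma=\{\tau=\pi/2\}$. The group $SO_0(1,2)$ is generated by the rotations $r_\psi\colon\theta\mapsto\theta+\psi$ and the boosts $\Lambda_t$, the flow of $\sin\tau\cos\theta\,\partial_\tau+\cos\tau\sin\theta\,\partial_\theta$. The boosts preserve the static patch $\cW_0$, which is the domain of dependence of $I_0=\{|\theta|<\pi/2\}\subset\Sigma$. The images of $\cW_0$ are called wedges, and $\cW'$ is the wedge opposite to $\cW$. Since a wedge is determined by one of its corners, it has the form
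\begin{equation}\label{eq:wedges}
\cW=r_\psi\Lambda^\perp_t\cW_0,\qquad\Lambda^\perp_t=r_{\pi/2}\Lambda_tr_{-\pi/2}.
\end{equation}
In the null coordinates $x^\pm=\theta\pm\tau$, the wedges are the sets $\{b-2\pi<x^-<a<x^+<b\}$, and a double cone is a relatively compact product of two open intervals. Choosing $a$ and $b$ between these intervals, one sees that every double cone lies in a wedge, and that two spacelike separated double cones lie in opposite wedges.

The Euclidean section is the unit sphere, with points $(\cos\theta\cos\vartheta,\sin\theta,\cos\theta\sin\vartheta)$, $|\theta|\le\pi/2$. We call the curves $\vartheta=\text{const}$ meridians and their two common endpoints the axis points. The meridians $\vartheta=0,\pi$ form $\Sigma$, which bounds the hemisphere $S_+=\{0\le\vartheta\le\pi\}$. We write $R_v$ for the rotation $\vartheta\mapsto\vartheta+v$ and $\Theta$ for the reflection $\vartheta\mapsto-\vartheta$.

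\subsection{The periodic field}

We regard $\phi$ as defined modulo $2\pi/\beta$. A test measure is a real measure $f$ on $S^2$ whose total mass lies in $\beta\mathbb{Z}$, and such that $|f|$ gives mass at most $K_fr$ to caps of radius $r$. Convergence $f_n\to f$ means weak convergence with bounded $K_{f_n}$. We call $e^{i\phi(f)}$ a Weyl functional. Its free expectation vanishes unless $f$ has mass zero, in which case
\begin{equation}
\E\,e^{i\phi(f)}=e^{-C(f,f)/2},\qquad C(x,y)=-\frac1{2\pi}\ln|x-y|.
\end{equation}
Here $|x-y|$ is the distance in $\mathbb{R}^3$.

Let $\varphi$ be the restriction of $\phi$ to $\Sigma$, with law $\nu$, and put $\cH_0=L^2(\nu)$ and $\Omega_0=1$. This is the Fock space of~\cite{CFM} with a periodic zero mode, and $\Omega_0$ is the limit $\alpha\to\infty$ of their states $|0_\alpha\rangle$. We use two standard properties of this free theory.
\begin{itemize}
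\item[(F1)] The multiplications $e^{i\varphi(f)}$ and the unitary shifts $\varphi\mapsto\varphi+h$ act irreducibly on $\cH_0$, and the shifts are strongly continuous in $h\in H^{1/2}(\Sigma)$. Let $\cA_0(I)$ be generated by those with $f,h$ supported in $I$. The wave equation defines a representation $U_0$ of $SO_0(1,2)$ that fixes $\Omega_0$. The operator $U_0(\gamma)$ maps $\cA_0(I)$ into the algebra of the causal shadow of $\gamma I$ on $\Sigma$.
\item[(F2)] The fields on the two hemispheres are independent given $\varphi$. With $U_0(\Lambda_t)=e^{itL^0}$, we have $e^{-vL^0}\E[F|\varphi]=\E[R_vF|\varphi]$ whenever $F$ and $R_vF$ are supported in $S_+$ and $|v|<\pi$.
\end{itemize}

\subsection{Vertex operators}
\label{sec:vertex}

Throughout, we write
\begin{equation}
\Delta=\frac{\beta^2}{4\pi}\in(0,2),\qquad\delta=2-\Delta>0.
\end{equation}
For a probability measure $\rho$ we put $\no{\cos\beta\phi(\rho)}=e^{\beta^2C(\rho,\rho)/2}\cos\beta\phi(\rho)$. In Lorentzian signature this normal ordering gives $\sin^\Delta\!\tau\,V_{\pm\beta}$, where $V_{\pm\beta}$ are the vertex operators of~\cite{CFM}. The extra factor is needed to obtain a scalar under boosts, and we include it also when we quote the covariance of their S matrix. It can be absorbed in the cutoff function, so their convergence bounds are unaffected.

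\section{The Sine--Gordon model and the ultraviolet limit}
\label{sec:model}

\subsection{Cutoff dynamics and the main result}
\label{sec:result}

Fix a smooth even probability density supported in $[-1,1]$. Let $\rho_x$ be its image on the arc of length $2\epsilon$ centred at $x$ along the meridian. We define the bounded functions
\begin{equation}\label{eq:V}
P^\vartheta=2\int_{|\theta|<\pi/2-2\epsilon}\no{\cos\beta\phi(\rho_{(\theta,\vartheta)})}\cos\theta\,d\theta,\qquad P_\epsilon=P^0-P^\pi.
\end{equation}
The boost generator with cutoff and its thermal vector are
\begin{equation}
L_\epsilon=L^0-gP_\epsilon,\qquad\Omega_\epsilon=\text{const}\cdot\E\Big[\exp\Big(g\int_0^\pi P^\vartheta d\vartheta\Big)\Big|\varphi\Big],\qquad\|\Omega_\epsilon\|=1.
\end{equation}
As observables in $\cW_0$ we take the products
\begin{equation}\label{eq:A}
A_\epsilon=\prod_{j=1}^ne^{it_jL_\epsilon}e^{i\varphi(f_j)}e^{-it_jL_\epsilon},
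\end{equation}
where the $f_j$ are smooth test measures on $\Sigma$ supported in $I_0$.

To switch the interaction on, let $p$ be a real polynomial with $p(0)=0$ and $p(1)=1$. Put $\chi(t)=p(e^{2t})$ for $t\le0$ and $\chi(t)=1$ for $t\ge0$. Let $\Psi_{\epsilon,T}$ be the solution of
\begin{equation}\label{eq:schr}
i\partial_t\Psi=\big[L^0-g\chi(t+T)P_\epsilon\big]\Psi,\qquad\lim_{t\to-\infty}\Psi(t)=\Omega_0.
\end{equation}

\begin{theorem}
Let $0<\beta^2<8\pi$ and $g\in\mathbb{R}$. There exist a Hilbert space $\cH$, a continuous unitary representation $U$ of $SO_0(1,2)$, an invariant unit vector $\Omega$ with state $\omega$, operators $e^{i\varphi(f)}$ and von Neumann algebras $\cA(O)$ on $\cH$ with the following properties.
\begin{itemize}
\item[(a)] Let $A$ be the product~\eqref{eq:A} with $U(\Lambda_t)$ in place of $e^{itL_\epsilon}$. Then $\lim_{\epsilon\to0}\langle\Omega_\epsilon,A_\epsilon\Omega_\epsilon\rangle=\omega(A)$, and these $A$ generate $\cA(\cW_0)$.
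\item[(b)] The net satisfies isotony, locality and de~Sitter covariance. For each double cone $O$, the algebra $\cA(O)$ contains $e^{i\varphi(f)}$ if $\supp f\subset O$, and has $\Omega$ as a cyclic vector. The wedge algebras are factors with $\cA(\cW)'=\cA(\cW')$, and on them $\omega$ is a KMS state for the boosts at temperature $1/(2\pi)$.
\item[(c)] The state $\omega$ is the only invariant normal state. For every normal state $\omega'$ and every $A\in\cA(\cW_0)$,
\begin{equation}\label{eq:nohair}
\lim_{T\to\infty}\omega'\big(U(\Lambda_T)AU(\Lambda_T)^*\big)=\omega(A).
\end{equation}
\item[(d)] The adiabatic limit exists and does not depend on $p$:
\begin{equation}
\lim_{T\to\infty}\lim_{\epsilon\to0}\big\langle\Psi_{\epsilon,T}(0),A_\epsilon\Psi_{\epsilon,T}(0)\big\rangle=\omega(A).
\end{equation}
\item[(e)] If $\beta^2<4\pi$, then $\cH=\cH_0$, and the relative S matrices $S_G(f)$ of~\cite{CFM} are conjugate to covariant local elements $\tilde S(f)$ of the net. Let $G$ be any bounded real cutoff function that vanishes near $\tau=0$ and equals $g$ on $\cW_0\cap\{\tau>\tau_1\}$ for some $\tau_1<\pi$. For real test functions $f_j$ supported in $\cW_0$,
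\begin{equation}\label{eq:weak}
\lim_{T\to\infty}\big\langle\Omega_0,S_{G\circ\Lambda_T}(f_1)\cdots S_{G\circ\Lambda_T}(f_n)\Omega_0\big\rangle=\omega\big(\tilde S(f_1)\cdots\tilde S(f_n)\big).
\end{equation}
\end{itemize}
\end{theorem}

The proof occupies the rest of the paper. The letter $K$ denotes constants that are independent of the cutoffs and of the scale.

\subsection{Effective potentials}
\label{sec:potentials}

Let $k$ be a smooth, radial, positive definite function on $\mathbb{R}^3$, supported in the unit ball, with $k(0)=1$. For $s\ge0$ put
\begin{equation}
c_s(x,y)=\frac{k(e^s(x-y))}{2\pi},\qquad C_s=C-\int_s^\infty c_{s'}\,ds',\qquad\ell=e^{-s}.
\end{equation}
Up to a constant, $2\pi C_0(x,y)=\int_0^1[k(r(x-y))-1]\,dr/r$, which is smooth and positive on measures of mass zero. Hence $\phi=B_\infty$ for a process $B_s$ of smooth fields with independent Gaussian increments of covariance $c_s\,ds$. The field $B_0$ is a smooth Gaussian field plus an independent, uniformly distributed constant. We write $\no{\ }_s$ for normal ordering with $C_s$.

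We need more general cutoffs than~\eqref{eq:V}. A \emph{regularization} $\ba$ consists of numbers $N'\le N$, two bounded measurable complex functions $G,G'$, and a measurable choice of a geodesic arc of length $2\epsilon=2e^{-N}$ centred at each $x$, which carries $\rho_x$. Its interaction is
\begin{equation}
V_\ba=2\int G(x)\no{\cos\beta\phi(\rho_x)}\,dx+V',\qquad V'=2\int G'(x)\no{\cos\beta B_{N'}(x)}_{N'}\,dx.
\end{equation}
We write $\ba_n\to G_\infty$ if $N,N'\to\infty$, the couplings stay uniformly bounded, and $G+G'\to G_\infty$ almost everywhere. The coarse term $V'$ will allow us to change the coupling by inserting a bounded observable.

\begin{proposition}\label{prop:Z}
There are counterterms $c(\ba)\in\mathbb{C}$ such that for $\ba_n\to G$ and $f_n\to f$,
\begin{equation}\label{eq:Z}
e^{-c(\ba_n)}\,\E\big[e^{V_{\ba_n}}e^{i\phi(f_n)}\big]\longrightarrow\cZ(G,f)=\E\big[e^{\cR}e^{i(\phi+Y)(f)}\big].
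\end{equation}
The random variable $\cR$ and the bounded continuous random field $Y$ depend only on $G$, and are real if $G$ is real.
\end{proposition}

Here we construct the counterterms, and in Sec.~\ref{sec:convergence} we prove convergence. Fix an integer $M\ge3/\delta$.

We first integrate out $\phi-B_N$, whose covariance is $D=C-C_N$. The function $y\mapsto D(y,\rho_x)$ is the logarithmic potential of a smooth density on an arc plus a smooth function. It is bounded by $K$, has Lipschitz constant $K/\epsilon$, and vanishes for $|x-y|>2\epsilon$. Given $B_N=X$, we thus have a gas with the stable pair potential $\pm\beta^2D(\rho_x,\rho_y)$ of range $3\epsilon$. Its activities are $G(x)\no{e^{\pm i\beta X(\rho_x)}}_N$, of size $K\epsilon^{-\Delta}$ if $|\im X|\le1$. By the classical bound for stable potentials~\cite[Ch.~4]{R}, the modulus of the $n$-th Ursell function, integrated over $n-1$ points, is at most $n!K^n\epsilon^{2n-2}$. The $n$-th term of the Mayer series is therefore $\int u^{(n)}(x;X)\,dx$, where $x$ is the position of the first particle and $|u^{(n)}|\le K^n\epsilon^{n\delta-2}$.

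Inserting $e^{i\phi(f)}$ multiplies the activities by $e^{\mp\beta D(f,\rho_x)}$. As $\int|D(f,\rho_x)|\,dx\le K\epsilon^2$, this changes the sum of the series by $O(\epsilon^\delta)$. Also $D(f,f)\to0$. The conditional expectation of $e^{V_\ba}e^{i\phi(f)}$ given $B_{N'}$ and $B_N=X$ is thus
\begin{equation}\label{eq:mayer}
\exp\Big[V'+iX(f)+\sum_{n\le M}\int u^{(n)}(x;X)\,dx+o(1)\Big],
\end{equation}
uniformly for complex $X$ with $|\im X|\le1$.

For the remaining scales, we write $w=O_s(\lambda)$ if $w(x;X)$ is entire in $X\in C^1(S^2;\mathbb{C})$, depends only on $X$ in the cap of radius $A\ell$ about $x$, and satisfies
\begin{equation}\label{eq:norm}
|w(x;X)|\le K\lambda\,e^{A|\im X(x)|+A\|X\|_{x,s}},\qquad\|X\|_{x,s}=\ell\sup_{\text{cap}}|\nabla X|.
\end{equation}
The constant $A$ will be increased finitely many times, independently of the couplings. By Cauchy's estimate, derivatives in a direction $\eta$ obey the same bound with one factor $|\eta(x)|+\|\eta\|_{x,s}$ each. We have $u^{(n)}=O_N(\epsilon^{n\delta-2})$.

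All our functionals are even in $X$. They are finite sums of components $w_q$, $q\in\mathbb{Z}$, with $w_q(X+c)=e^{i\beta qc}w_q(X)$ for constant $c$, and each component obeys~\eqref{eq:norm}. Put $\mathcal{N}w=w-w_0(0)$ and $E_{s,s'}w(X)=\E\,w(X+B_{s'}-B_s)$. We claim that for $s\le s'$
\begin{equation}\label{eq:contract}
w=O_{s'}(\lambda)\quad\Longrightarrow\quad\mathcal{N}E_{s,s'}w=O_s\big(\lambda e^{-\Delta(s'-s)}\big).
\end{equation}
Derivatives of $B_{s'}-B_s$ of order $m\ge1$ have variance $O(e^{2ms'})$, so $\|B_{s'}-B_s\|_{x,s'}$ has uniform Gaussian tails. The neutral part $\bar w=E_{s,s'}w_0$ is therefore bounded by $K\lambda e^{A\|X\|_{x,s'}}$. Since it is even, the Schwarz lemma for $z\mapsto\bar w(zX)$ gives
\[
|\bar w(X)-\bar w(0)|\le K\lambda\|X\|_{x,s'}^2e^{A\|X\|_{x,s'}}.
\]
Now $\|X\|_{x,s'}\le e^{s-s'}\|X\|_{x,s}$, so we gain $e^{-2(s'-s)}$. For $q\ne0$ we write $w_q(X)=e^{i\beta qX(x)}w_q(X-X(x))$ and complete the square in the Gaussian integral. This gives the factor $e^{-q^2\Delta(s'-s)}$ and shifts the field by $i\beta q(C_{s'}-C_s)(\cdot,x)$, whose seminorm at scale $s'$ is bounded. This proves~\eqref{eq:contract}.

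For linear functionals $a,b$ let $\langle a,c_sb\rangle=\E[a(\eta)b(\eta)]$, where $\eta$ is a centred Gaussian field of covariance $c_s$. With $\mathrm{D}$ the derivative in $X$, we define for $s\le N$ and $2\le n\le M$
\begin{align}
w^{(1)}_s(x)&=2G(x)\no{\cos\beta X(\rho_x)}_s+2\cdot1_{s\le N'}\,G'(x)\no{\cos\beta X(x)}_s,\\
\sigma^{m,m'}_s(x,y)&=\tfrac12\big\langle\mathrm{D}w^{(m)}_s(x),c_s\mathrm{D}w^{(m')}_s(y)\big\rangle,\\
w^{(n)}_s(x)&=\mathcal{N}E_{s,N}u^{(n)}(x)+\sum_{m+m'=n}\int_s^N\mathcal{N}E_{s,s'}\int\sigma^{m,m'}_{s'}(x,y)\,dy\,ds'.\label{eq:rec}
\end{align}
Then
\begin{equation}\label{eq:wbound}
w^{(n)}_s=O_s(\ell^{n\delta-2}),\qquad\sigma^{m,m'}_s=O_s(\ell^{(m+m')\delta-4}),
\end{equation}
and $\sigma_s^{m,m'}(x,y)$ vanishes unless $y$ is within $A\ell$ of $x$. This is clear for $n=1$. It follows for $n\ge2$ by induction from~\eqref{eq:contract}, because
\[
\int_s^\infty e^{(2-n\delta)s'}e^{-\Delta(s'-s)}\,ds'=\frac{\ell^{n\delta-2}}{(n-1)\delta}.
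\]

Let $w_s=\sum_{n\le M}w^{(n)}_s$ and $\mathcal{L}_sw=\frac12\E[\mathrm{D}^2w(\eta,\eta)]$. Differentiating~\eqref{eq:rec} gives, for $s\neq N'$,
\begin{equation}\label{eq:flow}
(\partial_s+\mathcal{L}_s)w_s(x)=e_s(x)-\sum_{m+m'\le M}\int\sigma^{m,m'}_s(x,y)\,dy,
\end{equation}
with a field-independent $e_s(x)$. Evaluating the neutral part at $X=0$, where that of $w_s$ vanishes for all $s$, we find $|e_s|\le K\ell^{2\delta-2}$. With $e_*(x)=\sum_{n\le M}u^{(n)}_0(x;0)$, the counterterm is
\begin{equation}\label{eq:counter}
c(\ba)=\int\Big[e_*(x)+\int_0^Ne_s(x)\,ds\Big]dx.
\end{equation}
It is a polynomial in the couplings and is invariant under isometries of the sphere. The recursion has two further properties.
\begin{itemize}
\item[(P1)] If $\ba_n\to G$, then for each $s$ and almost every $x$, both $e_s(x)$ and $w_s(x)$ converge, the latter in the norm~\eqref{eq:norm}. The limits depend only on $G$. This is clear for $w^{(1)}_s$. The first term in~\eqref{eq:rec} is $O_s(e^{\Delta s-(n-1)\delta N})$, and the second converges by induction and dominated convergence.
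\item[(P2)] Suppose that two regularizations have the same $N,N'$, and that within distance $A\ell$ of $x$ their couplings and the directions of their arcs differ by at most $\varkappa$. Then their $e_s(x)$ differ by at most $K\varkappa\ell^{2\delta-2}$, and likewise for $e_*$ with $\ell=\epsilon$. Indeed, $D(\rho_x,\rho_y)$ changes by at most $K\varkappa$, and $X(\rho_x)$ by at most $\varkappa\epsilon\sup|\nabla X|$. So $u^{(n)}$ and $w^{(1)}_s$ change by $K\varkappa$ times their bounds, and the recursion is multilinear.
\end{itemize}

\subsection{Convergence of the partition function}
\label{sec:convergence}

We now prove Proposition~\ref{prop:Z}. Fix the final value of $A$ and put $\kappa=\delta/(2A)$. For each integer $j\ge0$, partition the sphere into cells of diameter at most $e^{-j}$, each containing a cap of radius $e^{-j}/K$. A cell of generation $j$ is \emph{active} at time $s\in[j,j+1]$ if
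\[
e^{-j}|\nabla B_{s'}|<\kappa j\quad\text{on its $Ae^{-j}$-neighbourhood, for all }s'\in[j,s].
\]
It is \emph{bad} if it is not active at time $j+1$. Let $b_j$ be the number of bad cells. In Appendix~\ref{app:large} we show that
\begin{equation}\label{eq:bad}
b_j\le Ke^{\delta j/4}\,\Upsilon\quad(j\ge1),\qquad\E\,e^{\lambda\Upsilon}<\infty\ \text{ for some }\lambda>0,
\end{equation}
for a random variable $\Upsilon$ that does not depend on $\ba$.

For $s\in[j,j+1)$ let $\cG_s$ be the union of the active cells of generation $j$, and put $W_s(X)=\int_{\cG_s}w_s(x;X)\,dx$. We fix a large integer $j_0$, set $Y_s=0$ for $s\le j_0$, and solve the ordinary differential equation
\begin{equation}\label{eq:ode}
\partial_sY_s=c_s\mathrm{D}W_s(\Phi_s),\qquad\Phi_s=B_s+Y_s,\qquad j_0\le s\le N.
\end{equation}
As long as $|Y_s|+\ell|\nabla Y_s|\le1$, the exponential in~\eqref{eq:norm} is at most $K\ell^{-\delta/2}$ on $\cG_s$. By~\eqref{eq:wbound}, the right-hand side of~\eqref{eq:ode} and $\ell$ times its gradient are then at most $K\ell^{\delta/2}$. For large $j_0$ the condition therefore persists, and there is a unique adapted solution.

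Let $\Psi$ be the conditional expectation~\eqref{eq:mayer}, as a function of $B_{N'}$ and $B_N$. It is entire, and bounded when the imaginary parts are bounded. Although the drift is complex, Girsanov's formula holds:
\begin{equation}\label{eq:girsanov}
\E\,\Psi(B)=\E\Big[\Psi(\Phi)\exp\Big(-\int_{j_0}^N\mathrm{D}W_s\cdot dB_s-\frac12\int_{j_0}^N\langle\mathrm{D}W_s,c_s\mathrm{D}W_s\rangle\,ds\Big)\Big],
\end{equation}
where $\mathrm{D}W_s$ is evaluated at $\Phi_s$. To see this, average $\Psi$ over the increments after time $s$, evaluate the result at $\Phi$, and multiply by the exponential up to time $s$. By It\^o's formula this is a local martingale. It is a martingale because $\Psi(\Phi)$ and the integrands are bounded for fixed $N$.

Between its finitely many jumps, $W_s(\Phi_s)$ has the differential
\[
\mathrm{D}W_s\cdot dB_s+\langle\mathrm{D}W_s,c_s\mathrm{D}W_s\rangle\,ds+\int_{\cG_s}(\partial_s+\mathcal{L}_s)w_s\,dx\,ds.
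\]
We use this to eliminate the stochastic integral from~\eqref{eq:girsanov}, and insert~\eqref{eq:mayer}, \eqref{eq:flow} and~\eqref{eq:counter}. The left-hand side of~\eqref{eq:Z} becomes $\E\exp[\cR_\ba+i\Phi_N(f)+o(1)]$, where
\begin{equation}\label{eq:R}
\cR_\ba=W_{j_0}(B_{j_0})-\int_0^{j_0}\!\!\int e_s\,dx\,ds+\int_{j_0}^N\iint_{\cG_s\times\cG_s}\sum_{m+m'>M}\sigma^{m,m'}_s\,dx\,dy\,ds+\cR_{\mathrm{bad}}.
\end{equation}
The first two terms are bounded, and the inner integral in the third is at most $K\ell$ by the choice of $M$. The remainder $\cR_{\mathrm{bad}}$ consists of the following terms, all caused by bad cells.
\begin{enumerate}
\item The jumps of $W_s$ when $\cG_s$ changes. Each point concerned is active just before or just after the jump, so~\eqref{eq:wbound} applies.
\item The integral of $-e_s(x)$ over $x\notin\cG_s$, and that of $-\sum_{m+m'\le M}\sigma_s^{m,m'}(x,y)$ over $x\in\cG_s$, $y\notin\cG_s$.
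\item The part of $V'$ outside $\cG_{N'}$, and the part of $\int(\sum_nu^{(n)}-e_*)\,dx$ outside $\cG_N$. The other parts cancel the jump of $W_s$ at $N'$ and the final value $W_N$. These functionals are bounded by $K\ell^{\delta-2}$ whenever $|\im X|\le1$, whatever the gradient.
\end{enumerate}
Each bad cell of generation $j$ thus contributes at most $Ke^{-\delta j/2}$, with $K$ independent of $j_0$. By~\eqref{eq:bad}, the part of $\cR_\ba$ that comes from $s\ge J\ge j_0$ is at most $K(1+\Upsilon)e^{-\delta J/4}$. For large $j_0$, it follows that $|e^{\cR_\ba}|$ is bounded by a constant times $e^{\lambda\Upsilon}$.

The sets $\cG_s$ do not depend on $\ba$. By (P1) and Gronwall's inequality, $Y_s$ and the part of $\cR_\ba$ with $s\le J$ converge pathwise as $\ba_n\to G$. The tails are uniformly small, so $\cR_\ba\to\cR$ and $Y_N\to Y$. Also $e^{iB_N(f_n)}\to e^{i\phi(f)}$ in probability. Dominated convergence completes the proof of Proposition~\ref{prop:Z}.

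For real $G$ we have $\cZ(G,0)>0$, and $\cZ(G,f)/\cZ(G,0)$ is the characteristic functional of a probability measure $\mu_G$. Since the limit does not depend on the arcs, $\mu_g$ is $O(3)$ invariant. Moreover, $\cZ(g,f)$ is entire in $g$, being a locally bounded limit of entire functions. For smooth $f$ of mass zero,
\[
\ln\mu_g(e^{i\phi(f)})=-\tfrac12C(f,f)+g^2\iint\frac{\cosh[\beta Cf(x)-\beta Cf(y)]-1}{|x-y|^{2\Delta}}\,dx\,dy+O(g^4).
\]
This is not quadratic in $f$. By analyticity, $\mu_g$ is non-Gaussian for all $g$ outside a discrete set.

\subsection{State vectors}
\label{sec:vectors}

Let $d(x)$ be the distance from $\Sigma$. We call a sequence of regularizations \emph{admissible} if
\begin{itemize}
\item its couplings and their arcs are supported in $S_+$, and $G'=0$ where $d\le4e^{-N'}$;
\item for some finite set $\Pi\subset\Sigma$, outside the $2\epsilon$-neighbourhood of $\Pi$, the quantities $|G-g|$, $|G'|$ and the angle between the arc and the circle $d=\text{const}$ are at most $Kd(x)/\dist(x,\Pi)$.
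\end{itemize}
The main example is $\int_0^\pi G(\vartheta)P^\vartheta d\vartheta$ with $|G-g|\le K|\sin\vartheta|$, where $\Pi$ consists of the axis points. We call such functions $G$ admissible too. The images of this example under $r_\psi$ are also admissible sequences.

Let $\ba|\ba'$ be the regularization given by $\ba'$ on $S_+$ and by the reflected complex conjugate of $\ba$ on the other hemisphere. Let $c_+(\ba)$ be the contribution of $x\in S_+$ to $c(\ba|\ba)$, and put
\begin{equation}
\xi(\ba,F)=e^{-c_+(\ba)}\,\E[e^{V_\ba}F|\varphi]\in\cH_0.
\end{equation}
We do not expect these vectors to converge in $\cH_0$ for all $\beta$. We therefore fix a sequence $\epsilon_n\to0$ and a free ultrafilter. Let $\mathcal{K}$ be the ultrapower of $\cH_0$, that is, the Hilbert space of bounded sequences modulo those whose norm tends to zero along the ultrafilter. Bounded sequences of operators act on $\mathcal{K}$.

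\begin{proposition}\label{prop:vectors}
Let $G$ be admissible and let $F$ be a Weyl functional on $S_+$. All admissible sequences $\ba_n\to G$ define the same vector $\xi(G,F)\in\mathcal{K}$, and it depends continuously on $F$. Let $\cH$ be the closed span of the $\xi(g,F)$. Then $\xi(G,F)\in\cH$, and for each real $G$ the $\xi(G,F)$ span $\cH$.
\end{proposition}

We first show that the coarse term is a local observable. Let $D'=C-C_{N'}$ and let $\nabla^2$ be the Laplacian. The field $\eta=\phi-B_{N'}+D'\nabla^2\phi$ is uncorrelated with $\phi$, hence independent of it. Its covariance $D'+D'\nabla^2D'$ has range $2e^{-N'}$. Thus $B_{N'}(x)=\phi(m_x)-\eta(x)$, where
\[
m_x=(1+\nabla^2D')(\cdot,x)=\tfrac1{4\pi}-\nabla^2C_{N'}(\cdot,x)
\]
is smooth, has mass one and is supported within $e^{-N'}$ of $x$. Consequently
\begin{equation}\label{eq:Fcoarse}
F_{N'}=\E[e^{V'}|\phi]
\end{equation}
is a uniformly convergent series of integrals of Weyl functionals supported near $\supp G'$. It factorizes over parts of $\supp G'$ that are more than $4e^{-N'}$ apart.

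Together with (F2), this gives for sequences with the same $N,N'$
\[
\langle\xi(\ba,F),\xi(\ba',F')\rangle=e^{\Gamma}\,e^{-c(\ba|\ba')}\,\E\big[e^{V_{\ba|\ba'}}\overline{\Theta F}F'\big],\qquad\Gamma=c(\ba|\ba')-\overline{c_+(\ba)}-c_+(\ba').
\]
The exponent $\Gamma$ compares the counterterm density of $\ba|\ba'$ with that of $\ba'|\ba'$ on $S_+$, and with that of $\ba|\ba$ on the other hemisphere. At scale $s$, these densities differ only where $d\le A\ell$. By (P2) and admissibility, the integrated difference is at most
\begin{equation}
K\ell^{2\delta-2}\int_{d\le A\ell}\frac{\ell\,dx}{\ell+\dist(x,\Pi)}\le K(1+s)\ell^{2\delta}.
\end{equation}
This is integrable in $s$, and the contribution of $e_*$ tends to zero. By (P1), $\Gamma$ converges to a limit that depends only on the two limiting couplings and vanishes if they agree. Proposition~\ref{prop:Z} now shows that all scalar products converge. In particular,
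\begin{equation}\label{eq:cauchy}
\|\xi(\ba_n,F_n)-\xi(\ba'_n,F)\|\to0\quad\text{if }\ba_n,\ba_n'\to G\text{ and }F_n\to F.
\end{equation}
Comparing with the main example, which has $G'=0$, we obtain the first claim.

For the others, let $G_1,G_2$ be admissible with $G_1$ real. We take the couplings $G=G_1$ and $G'=(G_2-G_1)1_{d>4e^{-N'}}$. For fixed $N'$, the resulting vector in $\mathcal{K}$ is a multiple of $\xi(G_1,F_{N'}F)$. Since $G_1$ is real, $\|\xi(G_1,\cdot)\|$ is bounded by a constant times the supremum norm. By continuity in $F$, this vector lies in the closed span of the $\xi(G_1,F')$ with Weyl functionals $F'$. By~\eqref{eq:cauchy} it tends to $\xi(G_2,F)$ as $N'\to\infty$. Taking $G_1=g$, and then $G_2=g$, proves Proposition~\ref{prop:vectors}.

We write $[F]=\xi(g,F)/\|\xi(g,1)\|$ and $\Omega=[1]$, so that $\Omega$ is the class of $\Omega_\epsilon$ and
\begin{equation}\label{eq:OS}
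\langle[F],[F']\rangle=\mu_g(\overline{\Theta F}F').
\end{equation}
Thus $\cH$ is the Osterwalder--Schrader space of $\mu_g$. For $g=0$ it is $\cH_0$, embedded in $\mathcal{K}$ as the constant sequences.

\section{The Haag--Kastler net}
\label{sec:net}

\subsection{Implementing symmetries}
\label{sec:symmetries}

We start from a Feynman--Kac identity. Put $\Xi(\lambda,F)=\E[F\exp\int_0^\pi\lambda(\vartheta)P^\vartheta d\vartheta\,|\varphi]$, and let $\Psi=\E[F_0|\varphi]$ with $F_0$ supported in the interior of $S_+$. By (F2) and rotation invariance, for small $v$
\begin{equation}\label{eq:FK}
\big\langle e^{-vL^0}\Psi,\Xi(\lambda,F)\big\rangle=\E\Big[\overline{\Theta F_0}\,(R_vF)\exp\int_v^{\pi+v}\lambda(\vartheta-v)P^\vartheta d\vartheta\Big].
\end{equation}
These $\Psi$ span a core for $L^0$, since they are total and the analytic curve $e^{-vL^0}\Psi$ stays among them for small real $v$. For $\lambda=g$, differentiating at $v=0$ shows that $\Xi(g,R_vF)$ is a weak solution of $\partial_v\Xi=-L_\epsilon\Xi$. Applying spectral projections, we obtain
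\begin{equation}
e^{-vL_\epsilon}\Xi(g,F)=\Xi(g,R_vF)
\end{equation}
as long as the support stays in $S_+$.

Let $F$ be supported in the interior of $S_+$. Then $e^{-vL_\epsilon}\Xi(g,F)/\|\Xi(g,1)\|$ is holomorphic in a strip $|\mathrm{Re}\,v|<v_0$ and bounded by $1$ there. It defines a holomorphic $\mathcal{K}$-valued function. Its values $[R_vF]$ for real $v$ lie in $\cH$, so all its values do. These $[F]$ are total in $\cH$. The sequence $e^{itL_\epsilon}$ therefore restricts to a continuous unitary group $e^{itL}$ on $\cH$, with
\begin{equation}\label{eq:L}
e^{-vL}[F]=[R_vF].
\end{equation}
The operators $e^{i\varphi(f)}$ preserve $\cH$ and act by multiplying $F$. The free rotations $U_0(r_\psi)$ turn the arcs, but by Proposition~\ref{prop:vectors} this does not affect the limit. They hence restrict to a continuous group $e^{i\psi Q}$ on $\cH$, which maps $[F]$ to $[r_\psi F]$. Let $L^\perp=e^{i\pi Q/2}Le^{-i\pi Q/2}$.

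To integrate these generators, in the spirit of~\cite{FOS}, we use the following result~\cite{FSSS}. A representation of a real Lie algebra by skew-symmetric operators on a dense invariant domain integrates to the simply connected group if all vectors of the domain are analytic for each element of a basis. As the domain we take the span of the vectors
\[
\int_{SO(3)}u(R)\,[RF]\,dR.
\]
Here $u$ is smooth, has compact support among the $R$ that map $\supp F$ into the interior of $S_+$, and is a trigonometric polynomial under left multiplication by $r_\psi$. This domain is dense. The operators $L$, $L^\perp$ and $Q$ act on it by differentiating $u$, in the same way as for $g=0$. They thus preserve it and satisfy the relations of $\mathfrak{so}(1,2)$. Its vectors are analytic for $L$ and $L^\perp$ by~\eqref{eq:L}, and for $Q$ by construction. Since $e^{2\pi iQ}=1$, we obtain a representation $U$ of $SO_0(1,2)$ with $U(\Lambda_t)=e^{itL}$, and it fixes $\Omega$.

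The limit in (a) holds along the ultrafilter by construction. Its value is determined by~\eqref{eq:OS} and~\eqref{eq:L}, and so does not depend on the sequence $\epsilon_n$ or the ultrafilter. Hence the ordinary limit exists.

\subsection{Finite speed of propagation}

Let $I\subset\Sigma$ be closed. The causal shadow $I_t$ of $\Lambda_tI$ is the $|t|$-neighbourhood of $I$ in the metric $|d\theta/\cos\theta|$. Write $\alpha^\epsilon_t=\operatorname{Ad}e^{itL_\epsilon}$ and $\alpha^0_t=\operatorname{Ad}e^{itL^0}$. We will show that if $\dist(I_t,I')>0$, then
\begin{equation}\label{eq:LR}
\big\|[\alpha^\epsilon_t(A),B]\big\|\to0\qquad(\epsilon\to0),
\end{equation}
uniformly for $A\in\cA_0(I)$ and $B\in\cA_0(I')$ of norm at most $1$. We use the iteration of Lieb and Robinson~\cite{LR}, in the form of~\cite{NRSS} in which the free evolution is treated exactly.

Let $t>0$; the other sign is analogous. Write $gP_\epsilon=\int P(\theta)\,d\theta$, so that $\|P(\theta)\|\le K\epsilon^{-\Delta}$. We differentiate $[\alpha^\epsilon_{t'}\alpha^0_{t-t'}(A),B]$ with respect to $t'$. By (F1), only those $\theta$ within $\epsilon$ of $I_{t-t'}$ contribute. By the Jacobi identity, the derivative is a commutator with a self-adjoint operator, which preserves the norm, plus a remainder. Hence
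\[
\|[\alpha^\epsilon_t(A),B]\|\le\|[\alpha^0_t(A),B]\|+2\|A\|\int_0^tdt'\int_{\dist(\theta,I_{t-t'})\le\epsilon}\|[\alpha^\epsilon_{t'}(P(\theta)),B]\|\,d\theta.
\]
We iterate this inequality. Each step oversteps the light cone by at most $2\epsilon$, and the later evolution magnifies this by at most $e^t$. So the first $n_0\ge1/(K\epsilon)$ terms vanish. After the first step, a step of duration $t'$ integrates over an arc of length at most $K(t'+\epsilon)$. Bounding the constraint on the total duration by $e^{\lambda(t-\sum t')}$, we find that the $n$-th term, and also the $n$-th remainder, is at most
\[
K\epsilon^{-\Delta}e^{\lambda t}\big[K\epsilon^{-\Delta}(\lambda^{-2}+\epsilon\lambda^{-1})\big]^{n-1}.
\]
Since $\Delta<2$, we can choose $\lambda=\epsilon^{-a}$ with $\Delta/2<a<1$. The bracket then tends to zero, and the sum is at most $K\epsilon^{-\Delta}e^{t\epsilon^{-a}}2^{-n_0}$. This tends to zero, which proves~\eqref{eq:LR}.

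\subsection{Local algebras}
\label{sec:local}

Let $\cM$ be the von Neumann algebra generated by the operators $A$ of (a). We apply the reconstruction theorem of Klein and Landau~\cite{KL}, see also~\cite{GJ}. It concerns a $2\pi$-periodic, stationary, stochastically continuous, reflection invariant and reflection positive process. On its Osterwalder--Schrader space, with $L$ as in~\eqref{eq:L}, the vector $[1]$ is cyclic and separating for the algebra generated by the time-evolved time-zero variables. It is a KMS vector at inverse temperature $2\pi$, and the modular conjugation is given by $\vartheta\mapsto\pi-\vartheta$.

Our process consists of the Weyl functionals on single meridians, under $\mu_g$. We have to check that those with $\vartheta$ in an interval generate all Weyl functionals supported between the two extreme meridians. Let $f$ be a smooth density of mass $\beta$ on a meridian. Then $\vartheta\mapsto\phi(R_\vartheta f)$ is almost surely continuous under $\mu_g$, because this holds for the free field and $Y$ is continuous. Its increments can therefore be recovered from its values modulo $2\pi$. This gives all test measures with smooth densities on finitely many meridians, whatever their individual masses, and these are dense.

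The theorem thus applies on $\cH$. In particular, $\cM'=U(r_\pi)\cM U(r_\pi)^*$. The stabilizer of $\cW_0$ is the group of boosts, so we may define
\begin{equation}
\cA(\gamma\cW_0)=U(\gamma)\cM U(\gamma)^*,\qquad\cA(O)=\bigcap_{\cW\supset O}\cA(\cW)
\end{equation}
for double cones $O$. The algebra of a general region is generated by those of the double cones in it. Isotony, covariance, wedge duality and the KMS condition are immediate. Locality holds because spacelike separated double cones lie in opposite wedges.

It remains to show that $e^{i\varphi(f)}\in\cA(\cW)$ whenever $\supp f\subset\cW$. Write $\cW=\gamma\cW_0$ with $\gamma=r_\psi\Lambda^\perp_t$ as in~\eqref{eq:wedges}. The shadow of $\gamma^{-1}\supp f$ is a compact subset of $I_0$. The generators of $\cM'$ are represented by sequences in $\cA_0(\Sigma\setminus I_0)$, since $\alpha^\epsilon_t$ preserves the algebra of each open semicircle. By the rotated version of~\eqref{eq:LR}, they commute with $U(\gamma)^*e^{i\varphi(f)}U(\gamma)$. This operator therefore lies in $\cM$, as claimed.

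Every $e^{i\varphi(f)}$ with smooth $f$ is a product of such operators with arbitrarily small supports. Hence $\cM$ is generated by the local algebras inside $\cW_0$. Moreover, the net is weakly additive: the images of any one $\cA(O)$ generate the global algebra $\cA$.

We can now use the results of Borchers and Buchholz~\cite{BB}. They hold for local, covariant, weakly additive nets with an invariant cyclic vector that is KMS for the boosts on all wedge algebras. Such a vector is cyclic for each local algebra \cite[Thm.~3.4]{BB}. If $\cA'=\mathbb{C}1$, it is the only boost invariant vector up to multiples \cite[Lemma~2.2 and Cor.~4.4]{BB}.

\subsection{Uniqueness of the vacuum}

We will show that $\cA'=\mathbb{C}1$. The idea is to switch off the interaction near a great circle, where the irreducibility of the free field can be used.

Let $Z\in\cA'$ with $0\le Z\le1$. It commutes with all $e^{i\varphi(f)}$. It lies in the centre of $\cM$, so it also commutes with the modular group $e^{itL}$. For bounded $F,F'$ supported in $S_+$ we put
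\[
\cS(\overline{\Theta F}F')=\langle[F],Z[F']\rangle.
\]
On products of Weyl functionals on single meridians, $\cS$ is invariant under all $R_v$. Indeed, by~\eqref{eq:L} it does not change as long as no meridian crosses $\Sigma$, and a factor that lies on $\Sigma$ can be moved from $F$ to $F'$.

Let $\Sigma'=R_{\pi/2}\Sigma$, with reflection $\Theta'$. The circles $\Sigma$ and $\Sigma'$ cut the sphere into four quadrants, and every Weyl functional is a product of four supported in the closed quadrants. By Sec.~\ref{sec:local} and bounded approximation in $L^2(\mu_g)$, $\cS$ is invariant under $R_{\pi/2}$ on all products of four bounded functionals of the quadrants. For linear combinations $F$ of such products on one side of $\Sigma'$, it follows that
\begin{equation}\label{eq:dom}
0\le\cS(\overline{\Theta'F}F)\le\mu_g(\overline{\Theta'F}F).
\end{equation}

Choose a smooth real $G(\vartheta)$, invariant under $\Theta$ and $\Theta'$, with $G=g$ near $\vartheta=0,\pi$ and $G=0$ near $\vartheta=\pm\pi/2$. Let $F_{N'}$ be the insertion~\eqref{eq:Fcoarse} for the coupling $G'=G-g$, set to zero within $4e^{-N'}$ of $\Sigma\cup\Sigma'$. It is positive, invariant under both reflections, and factorizes over the quadrants. By~\eqref{eq:cauchy}, for Weyl functionals
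\begin{equation}\label{eq:SG}
\cS_G(\overline{\Theta F}F'):=\lim_{N'\to\infty}\frac{\cS(F_{N'}\overline{\Theta F}F')}{\mu_g(F_{N'})}=\frac{\langle\xi(G,F),Z\xi(G,F')\rangle}{\|\xi(G,1)\|^2}.
\end{equation}
For $Z=1$ this is $\mu_G$. Hence~\eqref{eq:dom} holds with $\cS_G$ and $\mu_G$ in place of $\cS$ and $\mu_g$.

With respect to $\Sigma'$, the function $G$ is admissible for the constant $g=0$. By Proposition~\ref{prop:vectors}, $\mu_G(\overline{\Theta'F}F')=\langle\xi'(F),\xi'(F')\rangle$ for a total family of vectors $\xi'(F)$ in the \emph{free} space $\cH_0=L^2(\nu)$ of $\Sigma'$. The domination just obtained gives an operator $0\le z\le1$ on $\cH_0$ with
\[
\cS_G(\overline{\Theta'F}F')=\langle\xi'(F),z\,\xi'(F')\rangle.
\]
Weyl functionals on $\Sigma'$ can be moved from $F$ to $F'$, so $z$ commutes with them. They generate a maximal abelian algebra, and thus $z$ is a function of the field on $\Sigma'$. This means that $\cS_G$ is integration against the measure $z\mu_G$. Since $|\xi'(F)|\le\xi'(1)$ and the family is total, $\xi'(1)>0$ almost everywhere. The law of the field on $\Sigma'$ under $\mu_G$ is therefore equivalent to $\nu$.

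Let $h$ be smooth, real, and supported in the interior of one of the two regions where $G=0$. If this region lies in $S_+$, a Gaussian shift gives, already at finite $\epsilon$,
\begin{equation}
\xi\big(G,e^{i\phi(f-\nabla^2h)}\big)=e^{-f(h)-\|\nabla h\|_2^2/2}\,\xi\big(G,e^{i\phi(f)}\big).
\end{equation}
For the other region we use the reflected identity. By~\eqref{eq:SG}, the characteristic functionals of both $\mu_G$ and $z\mu_G$ satisfy this relation. We replace $h$ by $\lambda h$ and continue to $\lambda=-i$. This shows that the shift $\phi\mapsto\phi+h$ multiplies both measures by the same density $\exp[-\phi(\nabla^2h)-\|\nabla h\|_2^2/2]$. Hence $z$ is invariant under this shift.

The restrictions of these $h$ to $\Sigma'$ span all smooth functions that vanish near the two axis points, and these are dense in $H^{1/2}(\Sigma')$. By (F1), $z$ is a constant. The $\xi(G,F)$ are total in $\cH$, so~\eqref{eq:SG} gives $Z=z1$.

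By the results of~\cite{BB} quoted above, $\Omega$ is the only boost invariant vector. The centre of $\cM$ is fixed by the boosts and $\Omega$ is separating, so $\cM$ is a factor. This completes the proof of (a) and (b).

\section{The adiabatic limit}
\label{sec:adiabatic}

\subsection{Late times and switching functions}

By the Howe--Moore theorem~\cite{HM}, the matrix coefficients of a unitary representation of $SO_0(1,2)$ without invariant vectors vanish at infinity. Thus $U(\Lambda_T)\to|\Omega\rangle\langle\Omega|$ weakly. For $A\in\cM$, $B\in\cM'$ and $\Psi\in\cH$,
\[
\langle\Psi,U(\Lambda_T)AU(\Lambda_T)^*B\Omega\rangle=\langle B^*\Psi,U(\Lambda_T)A\Omega\rangle\longrightarrow\omega(A)\langle\Psi,B\Omega\rangle.
\]
Since $\cM'\Omega$ is dense, this proves~\eqref{eq:nohair}. The density matrix of an invariant normal state has finite-dimensional invariant eigenspaces. By the same theorem these consist of invariant vectors, so the state is $\omega$. This proves (c).

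For (d), we express the real-time evolution through a complex Euclidean coupling. For $t\le0$ let
\[
\lambda_t(\vartheta)=g\,p(e^{2t+2i\vartheta}),\qquad\Xi_t=\Xi(\lambda_t,1).
\]
Then $\lambda_t(0)=\lambda_t(\pi)=g\chi(t)$ and $\partial_\vartheta\lambda_t=i\partial_t\lambda_t$. Differentiating~\eqref{eq:FK} at $v=0$ gives
\begin{equation}
L^0\Xi_t=g\chi(t)P_\epsilon\Xi_t+i\partial_t\Xi_t.
\end{equation}
Since $p(0)=0$, we also have $\Xi_t\to\Omega_0$ as $t\to-\infty$. Comparing with~\eqref{eq:schr}, we find
\begin{equation}
\Psi_{\epsilon,T}(0)=e^{-iTL_\epsilon}\,\Xi_0=e^{c_+(\ba)}e^{-iTL_\epsilon}\,\xi(\ba,1),
\end{equation}
where $\ba$ is the regularization with coupling $\lambda_0$. This coupling is admissible because $p(1)=1$.

The counterterm of the coupling $g\,p(\zeta e^{2i\vartheta})$ on the whole sphere is a polynomial in $\zeta$. By rotation invariance it is constant on $|\zeta|=1$, so it equals its value at $\zeta=0$, which is zero. At $\zeta=1$ it is $c(\ba|\ba)=2\,\mathrm{Re}\,c_+(\ba)$, and hence $e^{c_+(\ba)}$ is a phase. By Proposition~\ref{prop:vectors}, $\Psi=\xi(\lambda_0,1)$ is a unit vector in $\cH$, and
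\[
\lim_{\epsilon\to0}\big\langle\Psi_{\epsilon,T}(0),A_\epsilon\Psi_{\epsilon,T}(0)\big\rangle=\langle\Psi,U(\Lambda_T)AU(\Lambda_T)^*\Psi\rangle.
\]
This is again an ordinary limit, since the scalar products of $\Psi$ with the $[F]$ do not depend on the ultrafilter. Now (d) follows from~\eqref{eq:nohair}.

\subsection{The S matrix for $\beta^2<4\pi$}

Let $\Delta<1$. We use the following results of~\cite[Sec.~3]{CFM}, with the normalization of Sec.~\ref{sec:vertex}. The time-ordered exponential $S(G)$ of $2i\int G\,\no{\cos\beta\phi}\,d\mathrm{vol}$ converges strongly on the vectors obtained from the vacuum by Weyl operators. The squared norm of its $n$-th term is estimated by integrating the modulus of the vertex correlator, which gives $(n!)^{\Delta-1}K^n$ with $K$ controlled by an $L^q$ norm of $G$, $q<\infty$. The operator $S(G)$ is unitary, covariant under $U_0$, and satisfies causal factorization. The bounds are uniform in their parameter $\alpha$, so they hold on $\cH_0$. By continuity, all this extends to bounded measurable real $G$ of compact support. The relative S matrix $S_G(f)=S(G)^{-1}S(G+f)$ depends only on $G$ in the past of $\supp f$, so no cutoff at late times is needed in it.

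We first identify $\cH$. Since $\delta>1$, the counterterms are bounded. By Proposition~\ref{prop:Z}, the weight $\exp(g\int_0^\pi P^\vartheta d\vartheta)$ is then bounded in every $L^q$. Its exponent converges in $L^2$, because $|x-y|^{-2\Delta}$ is integrable. Hence $\Omega_\epsilon$ converges in $\cH_0$ to a strictly positive function, the other vectors $[F]$ converge as well, and $\cH=\cH_0$.

Next we identify the boosts. The Dyson series of $e^{itL^0}e^{-itL_\epsilon}$ is a product of two commuting series, one for each of $\cW_0$ and $\cW_0'$. The modulus of each correlator in them is the exponential of an average over the smearing displacements. By Jensen's inequality it is at most the average of the unsmeared modulus at the displaced points, and a displacement changes the volume element by a factor at most $2$. The bound of~\cite{CFM} thus holds uniformly in $\epsilon$. It also applies to the $q$-th power of the integrand if $1<q<1/\Delta$, which gives uniform integrability. The integrands converge almost everywhere, so both series converge strongly as $\epsilon\to0$.

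Let $G$ be a compactly supported cutoff equal to $g$ on a sufficiently large time slab, and let $G_\Sigma$ denote its part in the past of $\Sigma$. The two limits are the S matrix of the region swept out by $\Sigma$ in $\cW_0$, and the inverse S matrix of that in $\cW_0'$ (for $t>0$). By causal factorization we obtain
\begin{equation}\label{eq:Ugamma}
U(\gamma)=S(G_\Sigma)\,S(G_{\gamma\Sigma})^{-1}\,U_0(\gamma)
\end{equation}
for $\gamma=\Lambda_t$. For rotations this identity is trivial.

We now define
\begin{equation}
\tilde S(f)=S(G_\Sigma)S_G(f)S(G_\Sigma)^{-1}=S(G-G_\Sigma)^{-1}S(G+f)S(G_\Sigma)^{-1}.
\end{equation}
By causal factorization, this does not depend on $G$ once the slab contains $\Sigma$ and $\supp f$. Conjugating with~\eqref{eq:Ugamma} gives $U(\gamma)\tilde S(f)U(\gamma)^*=\tilde S(f\circ\gamma^{-1})$ for boosts and rotations, hence for all $\gamma$. If $\supp f\subset\cW_0$, the parts of $G$ outside $\cW_0$ cancel in the second expression. Then $\tilde S(f)$ commutes with the free algebra of the opposite semicircle, which contains $\cM'$, and so $\tilde S(f)\in\cM$. By covariance, $\tilde S(f)\in\cA(O)$ whenever $\supp f\subset O$. The net of~\cite{CFM} is thus represented covariantly inside ours, and $\omega$ is an invariant state on it.

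Finally, let $G$ be as in (e), where we may assume $\tau_1>\pi/2$, and put $f^T=f\circ\Lambda_{-T}$. For large $T$ the support of $f^T$ lies in $\cW_0\cap\{\tau>\tau_1\}$, and so does the part of its past with $\tau>\tau_1$. Causal factorization gives
\[
S_G(f^T)=u^*\tilde S(f^T)\,u,\qquad u=S(g1_{\pi/2<\tau<\tau_1})^{-1}S(G1_{\tau<\tau_1}),
\]
with $u$ independent of $f$ and $T$. By the invariance of $\Omega_0$, the expectation value in~\eqref{eq:weak} equals
\[
\big\langle u\Omega_0,\,U(\Lambda_T)\tilde S(f_1)\cdots\tilde S(f_n)U(\Lambda_T)^*\,u\Omega_0\big\rangle.
\]
Equation~\eqref{eq:nohair} now gives~\eqref{eq:weak}, which completes the proof of the theorem.

This covers in particular a switching that depends only on the cosmic time of the expanding Poincar\'e patch containing $\cW_0$. Such a cutoff enters $S_G(f)$ only through its restriction to $\cW_0$, and $\Lambda_T$ shifts cosmic time by $T$.

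\section{Conclusion and outlook}

We have constructed the Sine--Gordon model on de~Sitter spacetime for all $\beta^2<8\pi$ and all real couplings, as a Haag--Kastler net with a unique invariant vacuum. Every normal state approaches this vacuum along the worldline of a geodesic observer. In the static patch, it is also the limit of the states obtained by switching on the interaction earlier and earlier.

For $4\pi\le\beta^2<8\pi$, our treatment of the switching uses its analyticity in $e^{2t}$. We have not constructed relative S matrices in this range, and the adiabatic limit for general smooth switching functions is proved here only for $\beta^2<4\pi$. We also make no claim about switching on at $\tau\to0$ on whole Cauchy surfaces of the contracting phase. That is a different limit, since the excitations created by the switching are then blueshifted. Finally, our argument gives no rate in~\eqref{eq:nohair}. The rate is governed by the representations of $SO_0(1,2)$ that occur in $U$, and it would be interesting to determine them.

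\appendix
\section{Large-field bound}
\label{app:large}

Here we prove~\eqref{eq:bad}. For a cell $\square$ of generation $i\ge1$ let
\[
\Gamma_\square=e^{-i}\sup_{i\le s\le i+1}\,\sup_\square|\nabla(B_s-B_i)|.
\]
For $i=0$ we use $B_s$ in place of $B_s-B_0$. By scaling, Sobolev embedding and Doob's inequality, the $\Gamma_\square$ have uniform Gaussian tails. Put $c=\kappa(1-e^{-\delta/8})$ and
\[
\Upsilon=\sum_{i\ge0}\ \sum_{\square\text{ of generation }i}\Gamma_\square^2\,1\{\Gamma_\square\ge ci\}.
\]
Different generations are independent, and so are cells of generation $i\ge1$ that are more than $2e^{-i}$ apart. The cells can therefore be split into finitely many families of independent variables. For small $\lambda'$, the expectation of $\exp(\lambda'\Gamma_\square^21\{\Gamma_\square\ge ci\})$ is at most $1+Ke^{-i^2/K}$. There are at most $Ke^{2i}$ cells of generation $i$, so the product of these expectations converges. H\"older's inequality over the families gives $\E\,e^{\lambda\Upsilon}<\infty$ for small $\lambda$.

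Let $\square_i(x)$ be the cell of generation $i$ that contains $x$. For $s\in[j,j+1]$,
\[
e^{-j}|\nabla B_s(x)|\le\sum_{i\le j}e^{-(j-i)}\,\Gamma_{\square_i(x)}.
\]
If the left-hand side is at least $\kappa j$, then for some $i\le j$
\begin{equation}\label{eq:large}
\Gamma_{\square_i(x)}\ge cj\,e^{(1-\delta/8)(j-i)}.
\end{equation}
A cell $\square$ of generation $i$ meets the neighbourhoods of at most $Ke^{2(j-i)}$ cells of generation $j$. If it satisfies~\eqref{eq:large} with $j\ge1$, then $\Gamma_\square\ge ci$ and $e^{2(j-i)}\le c^{-2}e^{\delta j/4}\,\Gamma_\square^2$. Summing over these cells gives $b_j\le Ke^{\delta j/4}\Upsilon$.

\end{document}
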